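# A short proof of the deterministic equivalent for non-Gaussian correlated MIMO multiple access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wen, Pan, Wong, Guo and Chen found a deterministic equivalent for the Stieltjes transform of $S+\sum_kH_kH_k^*$, where $H_k=R_k^{1/2}X_kT_k^{1/2}+\bar H_k$. The entries of $X_k$ have only two moments, and $R_k,T_k$ are controlled only through their traces. We give a short, self-contained proof. One interpolation compares the random resolvent directly with any admissible solution of the fixed-point equations. The same estimate, applied to the data tensored with a large identity matrix, gives uniqueness of the solution and handles unbounded $R_k,T_k$. There is no Gaussian comparison, no truncation of entries and no stability analysis of the equations.

## 1. The theorem

Fix $K\ge1$. The *data* are dimensions $N,n_1,\dots,n_K$ and the following deterministic matrices:

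- positive semidefinite $S,R_k\in\mathbb C^{N\times N}$ and $T_k\in\mathbb C^{n_k\times n_k}$;
- arbitrary $\bar H_k\in\mathbb C^{N\times n_k}$.

Put $n=\sum_k n_k$, $\beta_k=N/n_k$ and $\bar H=[\bar H_1\cdots\bar H_K]$. Let $X_k$ be random $N\times n_k$ matrices. We assume that the $Nn$ entries $x_a$ of $\sqrt{n_1}X_1,\dots,\sqrt{n_K}X_K$ are independent complex variables with $\mathbb Ex_a=0$ and $\mathbb E|x_a|^2=1$. Set
$$
H_k=R_k^{1/2}X_kT_k^{1/2}+\bar H_k,\qquad H=[H_1\cdots H_K],\qquad B=S+HH^*.
$$

For $z\in\mathbb C\setminus[0,\infty)$, consider the equations
$$
e_k=\frac1N\operatorname{tr}R_k\Psi,\qquad \tilde e_k=\frac1{n_k}\operatorname{tr}T_k\langle\tilde\Psi\rangle_k\qquad(1\le k\le K).\tag{1}
$$
Here $\langle\cdot\rangle_k$ is the $k$th diagonal block, and
$$
\begin{aligned}
\Psi&=(\Phi^{-1}-z\bar H\tilde\Phi\bar H^*)^{-1},&
\Phi^{-1}&=S-z\Big(I+\sum_k\tilde e_kR_k\Big),\\
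\tilde\Psi&=(\tilde\Phi^{-1}-z\bar H^*\Phi\bar H)^{-1},&
\tilde\Phi^{-1}&=-z\operatorname{diag}(I+\beta_ke_kT_k)_{k\le K}.
\end{aligned}
$$

Write $z=-s^2$ with $\eta:=\operatorname{Re}s>0$. Call $(e,\tilde e)$ *admissible* if all $se_k$ and $s\tilde e_k$ have nonnegative real part. Some sign condition is necessary for uniqueness, since the Marchenko–Pastur equation already has two roots.

Stieltjes transforms of finite positive measures on $[0,\infty)$ are admissible, because $s/(\lambda-z)=(s+\lambda/s)^{-1}$. For $\operatorname{Im}z>0$, the uniqueness proof in [1] uses the conditions $\operatorname{Im}e>0$ and $\operatorname{Im}(ze)>0$. These also imply admissibility, because $is$ is then a positive multiple of $z+|z|$.

For the limit $N\to\infty$ we assume that, for some constant $\kappa$,
$$
\kappa^{-1}\le\beta_k\le\kappa,\qquad \operatorname{tr}R_k\le\kappa N,\qquad \operatorname{tr}T_k\le\kappa N,\tag{A}
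$$
and that
$$
\ell_N:=\frac1{N^2}\sum_a\mathbb E\Big[|x_a|^2\min\big(1,|x_a|/\sqrt N\big)\Big]\longrightarrow0.\tag{L}
$$
This is Lindeberg's condition. By dominated convergence, it holds whenever the entries of each $\sqrt{n_k}X_k$ have one fixed law, as in [1].

**Theorem 1.**

**(a)** *For any data and each $z\in\mathbb C\setminus[0,\infty)$, the system (1) has exactly one admissible solution. The functions $e_k(z),\tilde e_k(z)$ are Stieltjes transforms of finite positive measures on $[0,\infty)$.*

**(b)** *Assume (A) and (L). For each $z\in\mathbb C\setminus[0,\infty)$ and any deterministic matrices $Q_N$ with $\|Q_N\|\le1$,*
$$
\frac1N\operatorname{tr}Q_N\big((B-z)^{-1}-\Psi(z)\big)\longrightarrow0\qquad\text{almost surely.}
$$

With $Q_N=I$, part (b) contains the main theorem of Wen, Pan, Wong, Guo and Chen [1, Theorem 2]. Part (a) is their Theorem 1. Sections 3–5 give the complete proof. Section 6 derives their Theorems 3 and 4 on mutual information.

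## 2. Earlier work and what is new

### Earlier proofs

In [1], part (b) is stated for $Q_N=I$ and i.i.d. entries with independent real and imaginary parts. The normalization is $\operatorname{tr}R_k=\operatorname{tr}\bar H_k\bar H_k^*=N$ and $\operatorname{tr}T_k=n_k$. One of three conditions must also hold: $K=1$, or $\bar H=0$, or all $R_k$ are diagonal.

That proof truncates the entries and replaces them by Gaussians using Lindeberg's principle. It then imports the Gaussian result, case by case, from Hachem–Loubaton–Najim [2] and Couillet–Debbah–Silverstein [3]. Existence in (a) is taken from [2]. Uniqueness is proved by a spectral-radius argument for $4K\times4K$ matrices.

Zhang, Wen, Jin, Gao and Wong [4] removed the three-case restriction, in a more general channel model. They prove convergence in expectation at rate $N^{-1/2}$ for $z<0$ and $S=0$, assuming bounded norms and six moments. They remark that two moments suffice for convergence. Their proof combines Gaussian integration by parts, the Poincaré–Nash inequality, a Lindeberg comparison and a separate existence and uniqueness argument.

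Two general methods are also available for models of this kind.

- One derives an approximate matrix Dyson equation and proves that the equation is stable. Stability comes from analytic continuation [5], inversion of a stability operator [6], or contraction in an invariant metric [7]. Existence and uniqueness for the Dyson equation are due to Helton, Rashid Far and Speicher [8]. Deitmar's recent treatment of separable covariance mixtures [9] also uses stability, with a Gaussian step and a universality step. It assumes bounded norms and six moments.
- One compares the matrix with a Gaussian matrix [10, 11], and the Gaussian matrix with a free semicircular operator [12].

### What is new

The contribution is the proof. It replaces the separate stages above by one estimate, Proposition 2.

| Task | Treatment here |
|---|---|
| Truncation of entries, Gaussian comparison, Gaussian calculation, stability | One derivative and Gronwall's inequality (Proposition 2) |
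| Uniqueness and the Stieltjes property | Proposition 2 for the tensored data |
| Unbounded $R_k,T_k$ | The same tensoring, which transfers a rank inequality to $\Psi$ |

The last step matters at full strength. Truncating $R_k,T_k$ changes both $B$ and $\Psi$. Appendix A.1 of [1] estimates the first change. Lemma 3 below estimates both.

Beyond basic linear algebra and probability, the proof of Theorem 1 uses only Brouwer's fixed-point theorem, Helly's selection theorem, and the inequalities of Gronwall and McDiarmid. No random matrix theorem is quoted.

The proof needs no case distinction, no bound on $\bar H$, no identical distribution, and no independence of real and imaginary parts. Section 6 also removes all three additional hypotheses of [1, Theorem 4].

### Sources of the ideas

Linearization is standard; see [5]. The interpolation is a matrix form of the method of characteristics [13, 14], and resembles Guerra's interpolation for spin glasses [15]. The one-entry expansion is a form of approximate integration by parts [16]. Realizing a deterministic model as a limit of tensored random models is familiar from [5, 12]. Concentration through rank bounds appears in [17], and truncation through rank bounds is used in [1]. To my knowledge, these ideas have not previously been combined into the proof below.

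## 3. Linearization

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms, and $\operatorname{Re}L=(L+L^*)/2$.

If $\operatorname{Re}L\ge\eta I$, then $\|Lv\|\ge\eta\|v\|$ for all $v$. Hence $L$ is invertible, and
$$
\|L^{-1}\|\le\eta^{-1},\qquad \operatorname{Re}L^{-1}=L^{-1}(\operatorname{Re}L)(L^{-1})^*\ge0.\tag{2}
$$
For two such matrices, the resolvent identity $L^{-1}-\hat L^{-1}=L^{-1}(\hat L-L)\hat L^{-1}$ gives
$$
\|L^{-1}-\hat L^{-1}\|\le\min\Big(\frac2\eta,\frac{\|L-\hat L\|}{\eta^2}\Big),\qquad
\|L^{-1}-\hat L^{-1}\|_1\le\frac2\eta\operatorname{rank}(L-\hat L).\tag{3}
$$

We work on $\mathbb C^d=\mathbb C^N\oplus\mathbb C^{n_1}\oplus\dots\oplus\mathbb C^{n_K}$, where $d=N+n$. Extend $R_k$ and $T_k$ by zero to this space, and define
$$
A=\begin{pmatrix}sI+S/s&i\bar H\\ i\bar H^*&sI\end{pmatrix},\qquad
W=\begin{pmatrix}0&H-\bar H\\ (H-\bar H)^*&0\end{pmatrix},\qquad
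G=(A+iW)^{-1}.
$$
Then $\operatorname{Re}(A+iW)=\operatorname{Re}A\ge\eta I$. By Schur's formula, the two diagonal blocks of $G$ are
$$
s(B-z)^{-1}\qquad\text{and}\qquad s\big(-z-zH^*(S-z)^{-1}H\big)^{-1}.\tag{4}
$$

### The equations

Define the *self-energy*
$$
\Sigma(Y)=\sum_k\frac1{n_k}\big(\operatorname{tr}(T_kY)\,R_k+\operatorname{tr}(R_kY)\,T_k\big).
$$
If $\operatorname{Re}Y\ge0$, then $\operatorname{Re}\Sigma(Y)\ge0$. By (2), the continuous map $Y\mapsto(A+\Sigma(Y))^{-1}$ preserves the compact convex set $\{Y:\operatorname{Re}Y\ge0,\ \|Y\|\le\eta^{-1}\}$. Brouwer's theorem therefore gives a solution of the Dyson equation
$$
M=(A+\Sigma(M))^{-1},\qquad \operatorname{Re}M\ge0.\tag{5}
$$

This is (1) in matrix form. Indeed, for admissible $(e,\tilde e)$ put
$$
L=A+s\sum_k(\tilde e_kR_k+\beta_ke_kT_k)
=\begin{pmatrix}\Phi^{-1}/s&i\bar H\\ i\bar H^*&\tilde\Phi^{-1}/s\end{pmatrix}.
$$
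Since $\operatorname{Re}L\ge\eta I$, the matrix $L$ and its diagonal blocks are invertible. By Schur's formula, the diagonal blocks of $L^{-1}$ are $s\Psi$ and $s\tilde\Psi$. So (1) says that $M=L^{-1}$ satisfies
$$
se_k=\frac1N\operatorname{tr}R_kM,\qquad s\tilde e_k=\frac1{n_k}\operatorname{tr}T_kM.\tag{6}
$$
These relations give $L=A+\Sigma(M)$, and hence (5).

Conversely, if $M$ solves (5), then (6) defines an admissible pair with $L^{-1}=M$, and this pair solves (1). Thus admissible solutions of (1) correspond bijectively to solutions of (5).

### The covariance of $W$

Index $x_a$ by its position $a=(p,q)$ in $\mathbb C^{d\times d}$, where $p\le N$ and $q$ is a coordinate of some $\mathbb C^{n_k}$. Then
$$
W=\sum_aW_a,\qquad W_a=n_k^{-1/2}\big(x_a\,uv^*+\bar x_a\,vu^*\big),
$$
where $u$ is column $p$ of $R_k^{1/2}$ and $v$ is column $q$ of $T_k^{1/2}$. For deterministic $Y$, with $c_a=\mathbb Ex_a^2$,
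$$
n_k\,\mathbb E[W_aYW_a]=(v^*Yv)uu^*+(u^*Yu)vv^*+c_a(v^*Yu)uv^*+\bar c_a(u^*Yv)vu^*.
$$

Fix $k$ and sum over $p,q$. The first two terms give $\operatorname{tr}(T_kY)R_k+\operatorname{tr}(R_kY)T_k$. The third gives $R_k^{1/2}ZT_k^{1/2}$, where $|Z_{pq}|\le|(T_k^{1/2}YR_k^{1/2})_{qp}|$ because $|c_a|\le1$.

If all $\|R_k\|,\|T_k\|\le\rho$, this third sum has trace norm at most $\rho\sqrt d\,\|Z\|_F\le\rho^2d\,\|Y\|$. The fourth is bounded in the same way. Therefore
$$
\Big\|\sum_a\mathbb E[W_aYW_a]-\Sigma(Y)\Big\|_1\le2\rho^2\|Y\|\sum_k\frac d{n_k}.\tag{7}
$$

### Concentration

McDiarmid's inequality [18] concerns a real function $f$ of $n$ independent random vectors. If changing one vector changes $f$ by at most $c$, then $\mathbb P(|f-\mathbb Ef|\ge y)\le2\exp(-2y^2/(nc^2))$.

Let $\Gamma=(L+itW)^{-1}$, where $t$ is real and $L$ is deterministic with $\operatorname{Re}L\ge\eta I$. Changing one of the $n$ columns of $[X_1\cdots X_K]$ changes $W$ by a matrix of rank at most two. By (3), it changes $\Gamma$ by at most $4/\eta$ in trace norm. Treating real and imaginary parts separately, we get for deterministic $Q$ with $\|Q\|\le1$
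$$
\mathbb P\big(|\operatorname{tr}Q(\Gamma-\mathbb E\Gamma)|\ge y\big)\le4\exp\Big(-\frac{\eta^2y^2}{16n}\Big).\tag{8}
$$

## 4. The interpolation

**Proposition 2.** *Suppose $\kappa^{-1}\le\beta_k\le\kappa$ and $\|R_k\|,\|T_k\|\le\rho$ for all $k$. Then every solution $M$ of (5) satisfies*
$$
\|\mathbb EG-M\|_1\le CN\varepsilon,\qquad \varepsilon=\ell_N+N^{-1/2},
$$
*where $C$ depends only on $K,\kappa,\rho,\eta$.*

*Proof.* We turn the noise on while turning the self-energy off:
$$
G_t=\big(A+(1-t^2)\Sigma(M)+itW\big)^{-1},\qquad 0\le t\le1.
$$
Thus $G_0=M$ and $G_1=G$. The matrix being inverted has real part at least $\eta I$, so (2), (3) and (8) apply throughout.

Fix $t$ and write $\Gamma=G_t$. The derivative in $t$ is
$$
\dot G_t=2t\,\Gamma\Sigma(M)\Gamma-i\,\Gamma W\Gamma.\tag{9}
$$
Let $\Gamma_a$ be $\Gamma$ with $x_a$ set to zero. Then
$$
\|W_a\|_1\le\frac{C|x_a|}{\sqrt N},\qquad
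\|\Gamma-\Gamma_a\|\le C\delta_a,\qquad\text{where }\delta_a=\min\Big(1,\frac{|x_a|}{\sqrt N}\Big).\tag{10}
$$

Let $(W_a')$ be built from an independent copy $(x_a')$ of $(x_a)$. Write $\approx$ for equality up to $CN\varepsilon$ in trace norm. We claim that
$$
\begin{aligned}
i\,\mathbb E[\Gamma W\Gamma]
&=t\sum_a\mathbb E[(\Gamma+\Gamma_a)W_a\Gamma_aW_a\Gamma]\\
&\approx2t\sum_a\mathbb E[\Gamma_aW_a\Gamma_aW_a\Gamma_a]\\
&=2t\sum_a\mathbb E[\Gamma_aW'_a\Gamma_aW'_a\Gamma_a]\\
&\approx2t\sum_a\mathbb E[\Gamma W'_a\Gamma W'_a\Gamma]\\
&\approx2t\,\mathbb E[\Gamma\Sigma(\Gamma)\Gamma].
\end{aligned}
$$
The five lines are justified as follows.

1. The matrix $W_a$ is centered and independent of $\Gamma_a$, so $\mathbb E[\Gamma_aW_a\Gamma_a]=0$. In the identity
$$
\Gamma W_a\Gamma-\Gamma_aW_a\Gamma_a=(\Gamma-\Gamma_a)W_a\Gamma+\Gamma_aW_a(\Gamma-\Gamma_a),
$$
substitute $\Gamma-\Gamma_a=-it\,\Gamma W_a\Gamma_a$ in the first term and $\Gamma-\Gamma_a=-it\,\Gamma_aW_a\Gamma$ in the second.
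2. By (10), the error is at most $CN^{-1}\sum_a\mathbb E[|x_a|^2\delta_a]=CN\ell_N$.
3. The pairs $(\Gamma_a,W_a)$ and $(\Gamma_a,W'_a)$ have the same law.
4. By (10), the error is at most $CN^{-1}\sum_a\mathbb E|x_a'|^2\,\mathbb E\delta_a\le C\sqrt N$, since $\mathbb E\delta_a\le N^{-1/2}$.
5. Condition on $\Gamma$ and apply (7). The error is at most $C$.

Inserting the claim into (9) gives
$$
\mathbb E\dot G_t\approx2t\,\mathbb E\big[G_t\,\Sigma(M-G_t)\,G_t\big].
$$

Put $D(t)=\|\mathbb EG_t-M\|_1$. The definition of $\Sigma$ gives
$$
\|\Sigma(Y)\|_1\le C\sum_k\big(|\operatorname{tr}R_kY|+|\operatorname{tr}T_kY|\big).
$$
Apply this to $Y=(M-\mathbb EG_t)+(\mathbb EG_t-G_t)$. The first part contributes at most $CD(t)$. By (8), the second contributes at most $C\sqrt N$ in expectation. Hence $\|\mathbb E\dot G_t\|_1\le C(D(t)+N\varepsilon)$.

By (9), $\|\dot G_t\|\le C(1+\|W\|)$, which is integrable. So we may integrate under the expectation:
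$$
D(t)\le C\int_0^t\big(D(\tau)+N\varepsilon\big)\,d\tau.
$$
Gronwall's inequality gives $D(1)\le e^CN\varepsilon$. ∎

## 5. Tensoring, and the proof of Theorem 1

Proposition 2 also gives information in a fixed dimension. Fix any data and any solution $M$ of (5). Replace $S,R_k,T_k,\bar H_k$ by their tensor products with $I_m$, and take all the variables $x_a$ of the enlarged model to be independent uniform signs. Call the resulting resolvent $G^{[m]}$.

The ratios $\beta_k$ and the operator norms of the data do not depend on $m$. The matrix $A$ becomes $A\otimes I_m$, and the new self-energy maps $Y\otimes I_m$ to $\Sigma(Y)\otimes I_m$. Hence $M\otimes I_m$ solves the new Dyson equation. Since $\varepsilon=O(m^{-1/2})$ for signs, Proposition 2 gives
$$
\frac1m\big\|\mathbb EG^{[m]}-M\otimes I_m\big\|_1\longrightarrow0\qquad(m\to\infty).\tag{11}
$$
This lets us transfer properties of resolvents to $M$.

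**Lemma 3.** *Replace $R_k,T_k$ by positive semidefinite $\hat R_k,\hat T_k$, keeping everything else. Let $\hat G$ be the new resolvent, and let $M,\hat M$ be any solutions of the two Dyson equations. Put*
$$
r=\sum_k\Big(\operatorname{rank}(R_k^{1/2}-\hat R_k^{1/2})+\operatorname{rank}(T_k^{1/2}-\hat T_k^{1/2})\Big).
$$
*Then $\|G-\hat G\|_1\le4r/\eta$ and $\|M-\hat M\|_1\le4r/\eta$.*

*Proof.* Changing the factors of $R_k^{1/2}X_kT_k^{1/2}$ one at a time shows that $\operatorname{rank}(W-\hat W)\le2r$. So (3) gives the first bound.

Tensoring multiplies both ranks and trace norms by $m$. By (11) and the first bound,
$$
\|M-\hat M\|_1=\lim_{m\to\infty}\frac1m\big\|\mathbb EG^{[m]}-\mathbb E\hat G^{[m]}\big\|_1\le\frac{4r}\eta.\qquad∎
$$

**Proof of Theorem 1(a).** Existence was shown in Section 3. Uniqueness is the case $r=0$ of Lemma 3.

For the Stieltjes property, let $F=[H\ \ S^{1/2}]$. By Schur's formula, the second matrix in (4) is $s$ times the upper left $n\times n$ corner of $(F^*F-z)^{-1}$. By (4) and the spectral theorem, the functions
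$$
\frac{\mathbb E\operatorname{tr}R_kG}{sN}\qquad\text{and}\qquad\frac{\mathbb E\operatorname{tr}T_kG}{sn_k}
$$
are therefore Stieltjes transforms of positive measures on $[0,\infty)$. Their masses are $\operatorname{tr}R_k/N$ and $\operatorname{tr}T_k/n_k$.

Apply this to the tensored models. The masses do not depend on $m$, and by (6) and (11) the transforms converge pointwise to $e_k$ and $\tilde e_k$. By Helly's theorem the measures converge vaguely along a subsequence. Since $(\lambda-z)^{-1}$ vanishes as $\lambda\to\infty$, the limit measures have transforms $e_k$ and $\tilde e_k$. ∎

**Proof of Theorem 1(b).** Fix $\rho>0$. Obtain $\hat R_k,\hat T_k$ by setting all eigenvalues larger than $\rho$ to zero. By (A), $r\le2K\kappa N/\rho$. Lemma 3 and Proposition 2 give
$$
\frac1N\|\mathbb EG-M\|_1\le\frac{16K\kappa}{\eta\rho}+C_\rho\big(\ell_N+N^{-1/2}\big).
$$
Letting $N\to\infty$ and then $\rho\to\infty$, we obtain
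$$
\frac1N\|\mathbb EG-M\|_1\longrightarrow0.\tag{12}
$$

Extend $Q_N$ by zero to $\mathbb C^d$. By (8) and the Borel–Cantelli lemma, $N^{-1}\operatorname{tr}Q_N(G-\mathbb EG)\to0$ almost surely. The upper left block of $G-M$ is $s\big((B-z)^{-1}-\Psi\big)$, so the theorem follows. ∎

## 6. Mutual information

Let $S=0$. For $\sigma>0$ define
$$
\mathcal I(\sigma)=\frac1N\log\det\Big(I+\frac{B}{\sigma^2}\Big),\qquad
J(\sigma)=\frac1N\log\det\frac{\Psi^{-1}}{\sigma^2}+\frac1N\log\det\frac{\tilde\Phi^{-1}}{\sigma^2}-\sigma^2\sum_ke_k\tilde e_k,
$$
with all functions evaluated at $z=-\sigma^2$. The function $J$ is the deterministic equivalent of [1, Theorem 3].

**Theorem 4.** *Assume (A), (L) and $\operatorname{tr}\bar H_k\bar H_k^*\le\kappa N$ for all $k$. Then $\mathbb E\mathcal I(\sigma)-J(\sigma)\to0$, and $\mathcal I(\sigma)-J(\sigma)\to0$ almost surely.*

For the almost sure statement, [1, Theorem 4] also requires a fourth moment and two conditions on the large eigenvalues of the data.

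*Proof.* **The mean.** For real $s>0$ put
$$
h(s)=\frac1N\Big(\frac ds-\operatorname{tr}G\Big),\qquad h_0(s)=\frac1N\Big(\frac ds-\operatorname{tr}M\Big).
$$
If $\lambda_j$ are the eigenvalues of $B$, then (4) gives
$$
h(s)=\frac2N\sum_j\frac{\lambda_j}{s(s^2+\lambda_j)},\qquad\text{so}\qquad \mathcal I(\sigma)=\int_\sigma^\infty h(s)\,ds.
$$

By Theorem 1(a), $e_k$ and $\tilde e_k$ are nonnegative and smooth in $s$. Hence $M$ is smooth. Schur's determinant formula and (6) give
$$
NJ(s)=\log\det\frac{A+\Sigma(M)}s-\frac12\operatorname{tr}M\Sigma(M).
$$
Differentiate in $s$. Since $\operatorname{tr}Y\Sigma(Z)=\operatorname{tr}Z\Sigma(Y)$, the terms containing $M'$ cancel, leaving $J'=-h_0$. Also $J(s)\to0$ as $s\to\infty$, because $\|M\|\le1/s$. Thus $J(\sigma)=\int_\sigma^\infty h_0(s)\,ds$.

The quantity
$$
b=\frac1N\mathbb E\operatorname{tr}B=\frac1N\sum_k\Big(\frac{\operatorname{tr}R_k\operatorname{tr}T_k}{n_k}+\operatorname{tr}\bar H_k\bar H_k^*\Big)
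$$
is bounded in $N$ and unchanged by tensoring. We have $0\le\mathbb Eh(s)\le2b/s^3$, so by (11) also $0\le h_0(s)\le2b/s^3$. By (12), $\mathbb Eh-h_0\to0$ pointwise. Dominated convergence gives $\mathbb E\mathcal I(\sigma)-J(\sigma)\to0$.

**The fluctuation.** Take $s=\sigma$ and put $f=N\mathcal I(\sigma)=\log|\det((A+iW)/\sigma)|$. Let $f_j$ be $f$ with column $j$ of $[X_1\cdots X_K]$ set to zero. This changes $W$ by a matrix $V_j$ of rank at most two, and
$$
\mathbb E\|V_j\|^2\le\max_k\frac{\operatorname{tr}R_k\operatorname{tr}T_k}{n_k}\le CN.
$$

The ratio of the two determinants, in either order, has the form $\det(I\pm i\Gamma V_j)$ with $\|\Gamma\|\le1/\sigma$. Using $\log(1+y)\le\sqrt y$, we get
$$
|f-f_j|\le2\log\Big(1+\frac{\|V_j\|}\sigma\Big)\le2\log N+2\Big(\frac{\|V_j\|}{\sigma N}\Big)^{1/2}.
$$
So $\mathbb E|f-f_j|^4\le C\log^4N$ for $N\ge2$.

Let $\mathbb E_j$ denote conditional expectation given the first $j$ columns. The martingale differences of $f$ are $\Delta_j=(\mathbb E_j-\mathbb E_{j-1})(f-f_j)$, so $\mathbb E\Delta_j^4\le C\log^4N$. Burkholder's inequality [19] states that $\mathbb E|\sum_j\Delta_j|^4\le C\,\mathbb E(\sum_j\Delta_j^2)^2$. Hence
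$$
\mathbb E|\mathcal I(\sigma)-\mathbb E\mathcal I(\sigma)|^4\le\frac{Cn}{N^4}\sum_{j=1}^n\mathbb E\Delta_j^4\le\frac{C\log^4N}{N^2}.
$$
This is summable in $N$, and the Borel–Cantelli lemma completes the proof. ∎
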